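\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\wt}{\widetilde}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\mG}{\mu^{\rm Gal}}

\begin{document}

\title[Plancherel measures of covering groups]{Plancherel measures of Brylinski--Deligne covers\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

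\begin{abstract}
We prove Langlands' conjecture on Plancherel measures for Brylinski--Deligne covers, of any degree, of split reductive groups over local fields of positive characteristic: the $\mu$-function of an irreducible genuine representation of a Levi subgroup is a product of two Galois $\gamma$-factors. The formula holds at every place of every genuine cuspidal representation, with the global parameter of V.~Lafforgue and Zhao. There is no hypothesis on genericity, on depth or on the size of the characteristic. We deduce that Plancherel measures of covers are stable under highly ramified twists, that cuspidal reducibility points are rational, and that the integrality predicted by Lusztig for Hecke algebra parameters extends to these covers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a connected reductive group over a non-archimedean local field $F$, let $P=MN$ be a parabolic subgroup, and let $\sigma$ be an irreducible smooth representation of $M(F)$. A non-trivial character $\psi$ of $F$ fixes Haar measures, and hence standard intertwining operators between the representations induced from $P$ and from its opposite $\bar P$. Their composite is a scalar $\mu(\sigma,\psi)^{-1}$. Harish-Chandra's function $\mu$ gives the density in the Plancherel formula and governs the reducibility of induced representations. Langlands conjectured \cite[Appendix II]{Lan} that
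\begin{equation}\label{conj}
 \mu(\sigma,\psi)=\gamma(0,r\circ\phi,\psi)\,\gamma(0,r^\vee\circ\phi,\overline\psi),
\end{equation}
where $\phi$ is the parameter of $\sigma$, and $r$ is the adjoint action of the dual of $M$ on the Lie algebra of the dual of $N$.

\subsection{} The left side of \eqref{conj} is also defined for genuine representations of covering groups. Suppose that $G$ is split, and let $\wt G$ be a cover of degree $n$ of the kind constructed by Brylinski and Deligne \cite{BD}. It has a dual group $G^\vee$, whose roots are multiples of the coroots of $G$ \cite{We,GG}. Let $\cM$ be the Levi subgroup of the adjoint group of $G^\vee$ which corresponds to $M$. Then $r$ is a representation of $\cM$, and one expects \eqref{conj} to hold for $\wt G$.

Two tools of the linear theory are missing here. Whittaker models are not unique, so there are no Langlands--Shahidi $\gamma$-factors. And local parameters have been constructed only for special covers or special representations; see for instance \cite{GS,LZ}.

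\subsection{} Over a global function field $k$, however, there are global parameters, by the work of V.~Lafforgue \cite[\S 14]{Laf} and Zhao \cite{Zh}. Fix a prime $\ell$ different from the characteristic $p$, and identify $\overline{\mathbb{Q}}_\ell$ with $\C$. Let $\pi$ be a genuine cuspidal automorphic representation of $\wt M(\A)$. A \emph{parameter} of $\pi$ is a continuous homomorphism $\phi:\cW_k\to\cM(\overline{\mathbb{Q}}_\ell)$ of the Weil group, defined over a finite extension of $\mathbb{Q}_\ell$, with the following property: at almost every place $v$ it is unramified, and the semisimple part of $\phi(\Fr_v)$ lies in the Satake class of $\pi_v$ (\S~\ref{torus}). At an arbitrary place, the restriction of $\phi$ gives a Weil--Deligne parameter. We discard its monodromy operator, which does not affect $\gamma$-factors, and call the result $\phi_v:\cW_{k_v}\to\cM(\C)$.

Put $C=M/M_{\rm der}$. A character $\chi$ of $C(k_v)$ determines a homomorphism $z_\chi$ from $\cW_{k_v}$ to the center of $\cM$.

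\begin{theorem}\label{main}
Let $\wt G$ be a Brylinski--Deligne cover of a split connected reductive group over a global function field $k$. Let $P=MN$ be a parabolic subgroup, and let $\pi$ be a genuine cuspidal automorphic representation of $\wt M(\A)$. Then $\pi$ has a parameter. For every parameter $\phi$ of $\pi$, every place $v$ and every non-trivial character $\psi$ of $k_v$, we have
\begin{equation}\label{maineq}
 \mu(\pi_v\otimes\chi,\psi)=\gamma(0,r\circ(\phi_vz_\chi),\psi)\,\gamma(0,r^\vee\circ(\phi_vz_\chi),\overline\psi),
\end{equation}
as rational functions of the character $\chi$ of $C(k_v)$.
\end{theorem}

The existence of a parameter is Zhao's theorem, once normalizations have been compared; we do this in \S~\ref{param}. Equality \eqref{maineq} is proved in \S~\ref{proof}.

\subsection{} Let $F$ now be a local field of characteristic $p$, with residue field of order $q$. In \S~\ref{cons} we obtain the following purely local results.

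Every irreducible genuine representation $\sigma$ of $\wt M(F)$ satisfies \eqref{conj} with a homomorphism $\phi:\cW_F\to\cM(\C)$ that works for all twists of $\sigma$ at once. After a highly ramified twist, $\mu$ is an explicit power of $q$ which does not depend on $\sigma$ (Theorem~\ref{local}).

Suppose that $P$ is maximal and $\sigma$ is unitary supercuspidal. Then the points of reducibility of the induced representation have rational real parts, with explicit denominators. Moreover $\mu$ has the form found by Silberger \cite{Si} for linear groups, and the two numbers $A$, $B$ in that form are such that $AB$ and $A/B$ are integral powers of $q$ (Theorem~\ref{red}). For linear groups, $AB$ and $A/B$ are the parameters of the Hecke algebra of a Bernstein component \cite{He,So}, and their integrality is part of a conjecture of Lusztig \cite{Lu}.

\subsection{Remark} For $n=1$, Shahidi proved \eqref{conj} for generic $\sigma$ in characteristic zero, with his own $\gamma$-factors on the right \cite{Sh}. In positive characteristic, Gan and Lomel\'i proved it with Galois factors \cite[\S 6]{GaLo}; local parameters are provided there by Genestier and Lafforgue \cite{GeLa}. The theorem of Gan and Lomel\'i is the closest predecessor of ours.

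For $n>1$, the formula was known for principal series of $p$-adic groups, by Goldberg--Szpruch \cite{GoSz} and Gao--Shahidi--Szpruch \cite{GSS}. The instances we know beyond principal series concern covers that can be compared with a linear group, through the theta correspondence \cite{GS} or the metaplectic correspondence \cite{FK}. The unramified computation is due to McNamara \cite{Mc} and Gao \cite{Gao}, and it was Gao who expressed it by means of $r$.

\subsection{Remark} We do not treat characteristic zero or non-split groups. Nor do we show that $\phi_v$ depends only on $\pi_v$. We do show this for the conductors and $L$-factors of the constituents that occur in \eqref{maineq}; see Corollary~\ref{locality}.

\subsection{} The proof follows the local-global pattern of \cite[\S 6]{GaLo}. Eisenstein series and $\ell$-adic sheaves each satisfy a functional equation. Together they show that \eqref{maineq} becomes true when both sides are multiplied over a large finite set $S$ of places. To extract one place $v_0$, we twist by a character which is highly ramified at the other places of $S$, as Deligne does in \cite{De}. At those places the Galois side forgets $\phi_v$. We need to know that $\mu$ forgets $\pi_v$ in the same way.

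For principal series this is an integral over a subgroup of rank one. A supercuspidal representation can be placed in a cusp form whose other components all belong to principal series. For that cusp form the argument goes through, and so the supercuspidal representation inherits stability from the Galois side, as in \cite[\S 6]{GaLo} and \cite[\S 4]{HL2}. By multiplicativity all representations are then stable, and the argument can be repeated for an arbitrary $\pi$.

One point has no counterpart for $n=1$. The Satake isomorphism of \cite{Zh} is defined geometrically, and its coordinates along the roots must be matched exactly with those in the Gindikin--Karpelevich formula. Weyl invariance would leave a sign undetermined. We remove it with the purity of intersection complexes, by letting the place vary.

\section{Covering groups and their $\mu$-functions}\label{setting}

Throughout, $F$ is a local field and $k$ a global field of characteristic $p$. Both contain a group $\boldsymbol\mu_n$ of $n$ distinct $n$-th roots of unity, so $p\nmid n$. We embed $\boldsymbol\mu_n$ in $\C^\times$. We write $\cO$, $\fp$, $\varpi$, $q$ for the integers, maximal ideal, uniformizer and residual cardinality of $F$. Class field theory sends geometric Frobenius elements to uniformizers. Artin conductor exponents are denoted by $a(\cdot)$, and $d(\psi)$ is the largest integer $d$ such that $\psi$ is trivial on $\fp^{-d}$.

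\subsection{Notation} Let $G$ be a split connected reductive group, with split maximal torus $T$, cocharacter lattice $Y$, roots $\Phi$ and Chevalley coordinates $x_\alpha$. All Levi subgroups contain $T$, and $\Phi(N)$ is the set of roots in $N$. Fix a central extension of $G$ by ${\bf K}_2$, with quadratic form $Q$ on $Y$ \cite{BD}.

Over $F$, the Hilbert symbol $(\cdot,\cdot)$ turns it into an extension $\wt G(F)$ of $G(F)$ by $\boldsymbol\mu_n$. Over $k$ we get an extension $\wt G(\A)$, equipped with splittings over $G(k)$ and over $G(\cO_v)$ for almost all $v$. A tilde denotes inverse image. A representation is \emph{genuine} if $\boldsymbol\mu_n$ acts through the fixed embedding.

Since $p\nmid n$, pro-$p$ subgroups and unipotent radicals lift uniquely to $\wt G(F)$. We regard $x_\alpha(u)$ as an element of the cover, and put
\[
 w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(-1).
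\]
Then $w_\alpha(u)=w_{-\alpha}(-u^{-1})$, and by \cite[\S 11]{BD}
\begin{equation}\label{hrel}
 h_\alpha(u)h_\alpha(u')=(u,u')^{Q(\alpha^\vee)}h_\alpha(uu').
\end{equation}

Let $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$ and $\alpha^\sharp=n_\alpha\alpha^\vee$. Let $Y^\sharp$ consist of the $y\in Y$ which pair with $Y$ into $n\Z$ under the bilinear form of $Q$. The dual group $G^\vee$ has character lattice $Y^\sharp$ and set of roots $\Phi^\sharp=\{\alpha^\sharp\}$. In its adjoint group we have the maximal torus $\cT={\rm Hom}(\Z\Phi^\sharp,\C^\times)$ and the Levi subgroup $\cM$. The weights of $r$ are the $\alpha^\sharp$ with $\alpha\in\Phi(N)$.

For a character $\chi$ of $C(F)$, define $z_\chi:\cW_F\to\cT$ by asking that $\alpha^\sharp\circ z_\chi$ correspond to the character $\chi\circ\alpha^\sharp$ of $F^\times$. It is central in $\cM$. The same definition applies to characters of $C(\A)/C(k)$. The unramified characters of $C(F)$ are the $|\cdot|^\nu$ with $\nu\in X^*(M)\otimes\C$.

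We call $\chi$ \emph{$m$-ramified} if $a(\chi\circ\alpha^\sharp)\geq m$ for all $\alpha\in\Phi(N)$. Such characters exist for every $m\geq2$. Indeed, let $\delta\in X^*(M)$ be the sum of the roots in $N$, and let $b\neq0$ be the product of the integers $\langle\delta,\alpha^\sharp\rangle$, $\alpha\in\Phi(N)$. As $1+\fp^m$ is torsion free, there is a character $\eta$ of $F^\times$ with $\eta^b$ non-trivial on $1+\fp^m$. Take $\chi=\eta\circ\delta$. We set
\[
 \mu_\infty(\chi,\psi)=\prod_{\alpha\in\Phi(N)}q^{\,a(\chi\circ\alpha^\sharp)+d(\psi)}.
\]

\subsection{Principal series}\label{torus} By \eqref{hrel}, $u\mapsto h_\alpha(u^{n_\alpha})$ is a homomorphism from $F^\times$ to the center $Z(\wt T)$ of $\wt T(F)$. These maps are the restrictions of a single Weyl-equivariant homomorphism $\Z\Phi^\sharp\otimes F^\times\to Z(\wt T)$ \cite{We,Gao}. One defines it on the simple roots, and equivariance follows from the identity $w_\alpha(1)\,g\,w_\alpha(1)^{-1}=g\,h_\alpha(\alpha(g)^{-1})$ for $g\in\wt T(F)$.

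Let $\tau$ be an irreducible genuine representation of $\wt T(F)$, with central character $\omega$, and put
\[
 \omega_\alpha(u)=\omega(h_\alpha(u^{n_\alpha})).
\]
Thus there is a homomorphism $\phi_\omega:\cW_F\to\cT$ with $\alpha^\sharp\circ\phi_\omega=\omega_\alpha$ for all $\alpha\in\Phi$.

Suppose that a lift $K$ of $G(\cO)$ is given. An irreducible genuine representation $\sigma$ of $\wt M(F)$ with a non-zero vector fixed by $M(\cO)$ embeds in the principal series of some $\tau$ with a vector fixed by $T(\cO)$ \cite{Mc,GG}. Then $\phi_\omega$ is unramified. The \emph{Satake class} of $\sigma$ is the $\cM$-conjugacy class of $\phi_\omega(\Fr)$.

\subsection{Properties of $\mu$}\label{muprops} Let $i_P$ denote normalized induction. Give each root group the measure on $F$ which is self-dual for $\psi$. The operator $J_{\bar P|P}:i_P\sigma\to i_{\bar P}\sigma$ is given by integration over $\bar N(F)$, and is continued rationally along the family $\sigma\otimes|\cdot|^\nu$. By definition, $J_{P|\bar P}J_{\bar P|P}=\mu(\sigma,\psi)^{-1}$. The local theory is in \cite[\S IV]{Wa}, and in \cite[\S 2]{Li} for covers. We use the following facts.

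\begin{enumerate}
\item[(i)] \emph{(Change of $\psi$).} The function $q^{-d(\psi)\dim N}\mu(\sigma,\psi)$ does not depend on $\psi$.

\item[(ii)] \emph{(Inflation).} Let $G'\to G$ be a surjection whose kernel is a central split torus, and give $G'$ the pulled back cover. Then $G'(F)\to G(F)$ is onto. Inflating $\sigma$ does not change $\mu$, and $\cM$ and $r$ are the same for $G'$ as for $G$.

\item[(iii)] \emph{(Multiplicativity).} Suppose that $\sigma$ is a subquotient of a representation parabolically induced from a supercuspidal representation $\rho$ of $\wt L(F)$, where $L\subset M$. Let $\beta$ run over the reduced roots in $N$ of the central torus of $L$, and let $L_\beta\supset L$ be the Levi subgroup of $G$ attached to $\beta$. Then $\mu(\sigma,\psi)=\prod_\beta\mu^{L_\beta}(\rho,\psi)$. The operator $J_{\bar P|P}$ factors accordingly, and $\Phi(N)$ is the disjoint union of the sets $\Phi(N\cap L_\beta)$.

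\item[(iv)] \emph{(Zeros and poles).} Let $P$ be maximal and $\sigma$ supercuspidal. Call $\sigma$ \emph{singular} if $w\sigma\cong\sigma$ for some $w\in G(F)\setminus M(F)$ normalizing $M$. In the variable $s$ of \S~\ref{reducibility}, the zeros of $\mu$ have order at most $2$ and occur only at singular points. At a non-singular point, $i_P\sigma$ is reducible if and only if $\mu$ has a pole.

\item[(v)] \emph{(Eisenstein series).} Let $\pi$ be a genuine cuspidal representation of $\wt M(\A)$, and take measures from a non-trivial character $\Psi$ of $\A/k$. The global operators $J_{\bar P|P}$ and $J_{P|\bar P}$ for $\pi\otimes|\cdot|^\nu$ continue meromorphically in $\nu$ and are inverse to each other \cite[IV.1]{MW}.
\end{enumerate}

Property (iv) is due to Harish-Chandra. Its proof uses only that the Jacquet module of $i_P\sigma$ has the constituents $\sigma$ and, if $w$ exists, $w\sigma$; so it applies to covers. At a pole of $J_{\bar P|P}$, the leading coefficient evaluated at $1$ kills the functions supported on the open cell, and gives a non-zero map $w\sigma\to\sigma$. The pole is simple, because a suitable central element of $\wt M(F)$ acts on the two constituents by scalars whose difference has simple zeros. For the criterion of reducibility, see \cite[Theorem 6.6.2]{Ca}.

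\subsection{Properties of the Galois side}\label{galprops} For a representation $V$ of $\cW_F$ on which inertia acts through a finite group, put $\mG(V,\psi)=\gamma(0,V,\psi)\gamma(0,V^\vee,\overline\psi)$. Recall from \cite{De} that $\varepsilon(s,V,\psi)\varepsilon(1-s,V^\vee,\overline\psi)=1$, and that $\varepsilon(s,V,\psi)$ is a constant times $q^{-s(a(V)+d(\psi)\dim V)}$. Therefore
\begin{equation}\label{mugal}
 \mG(V,\psi)=q^{\,a(V)+d(\psi)\dim V}\,\frac{L(1,V)L(1,V^\vee)}{L(0,V)L(0,V^\vee)}.
\end{equation}
In particular the two sides of \eqref{maineq} depend on $\psi$ in the same way.

Decompose $r=\bigoplus r_\kappa$ according to the image $\kappa$ of the weight $\alpha^\sharp$ in $X_*(C)$. Each $\kappa$ is non-zero, and
\begin{equation}\label{decomp}
 r\circ(\phi z_\chi)=\bigoplus_\kappa\,(r_\kappa\circ\phi)\otimes(\chi\circ\kappa).
\end{equation}
So the right side of \eqref{maineq} is a non-zero rational function on each family $\chi|\cdot|^\nu$.

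\begin{enumerate}
\item[(vi)] \emph{(Stability).} Let $\phi:\cW_F\to\cM(\C)$ be trivial on an open subgroup of inertia. If $m$ is large, then $\mG(r\circ(\phi z_\chi),\psi)=\mu_\infty(\chi,\psi)$ for every $m$-ramified $\chi$.
\end{enumerate}
Indeed, suppose that $m-1$ exceeds all the breaks of $r\circ\phi$. Then every break of the summand of index $\kappa$ in \eqref{decomp} equals $a(\chi\circ\kappa)-1>0$. That summand has no inertia invariants, and has conductor $a(\chi\circ\kappa)\dim r_\kappa$.

\begin{enumerate}
\item[(vii)] \emph{(Functional equation).} Let $V$ be an $\ell$-adic representation of $\cW_k$, and let $S$ be a finite set of places outside which $V$ and $\Psi$ are unramified. Then $L^S(s,V)$ is a rational function of $p^{-s}$, and
\[
 L^S(s,V)=\prod_{v\in S}\gamma(s,V_v,\Psi_v)\cdot L^S(1-s,V^\vee).
\]
\end{enumerate}
This is Grothendieck's functional equation together with Laumon's product formula \cite{Lau}.

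\section{Proof of Theorem~\ref{main}}\label{proof}

In this section we take for granted that parameters exist; this is Proposition~\ref{exist}. Call an irreducible genuine representation $\sigma$ of $\wt M(F)$ \emph{twist-stable} if there is an integer $m$ such that $\mu(\sigma\otimes\chi,\psi)=\mu_\infty(\chi,\psi)$ for every $m$-ramified $\chi$.

\subsection{} We begin in rank one. Part (a) of the next lemma is the Gindikin--Karpelevich formula \cite{Mc,Gao}, and in characteristic zero part (b) is contained in \cite{GoSz,GSS}. We give direct proofs.

\begin{lemma}\label{rankone}
Suppose that $\Phi=\{\pm\alpha\}$, that $P=B$ is the Borel subgroup with root $\alpha$, and that $d(\psi)=0$. Let $\tau$ and $\omega$ be as in \S~\ref{torus}.

{\rm (a)} Let $f\in i_B\tau$ be fixed by $K$. For $j\geq1$,
\begin{equation}\label{shell}
 \int_{|u|=q^j}f(x_{-\alpha}(u))\,du=
 \begin{cases}(1-q^{-1})\,\omega_\alpha(\varpi)^{j/n_\alpha}f(1)&\text{if }n_\alpha\mid j,\\ 0&\text{otherwise.}\end{cases}
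\end{equation}
Hence $(J_{\bar B|B}f)(1)=\dfrac{1-q^{-1}\omega_\alpha(\varpi)}{1-\omega_\alpha(\varpi)}\,f(1)$.

{\rm (b)} If $a=a(\omega_\alpha)\geq2$, then $\mu(\tau,\psi)=q^a$.
\end{lemma}

\begin{proof}
The definition of $w_\alpha$ gives
\begin{equation}\label{bruhat}
 x_{-\alpha}(u)=x_\alpha(u^{-1})\,w_\alpha(-u^{-1})\,x_\alpha(u^{-1}).
\end{equation}

(a) For $|u|=q^j$ we get $f(x_{-\alpha}(u))=q^{-j}\tau(h_\alpha(-u^{-1}))f(1)$. Write $-u^{-1}=\varpi^je$ with $e\in\cO^\times$. Since $h_\alpha(e)\in K$, relation \eqref{hrel} shows that the integrand is
\[
 q^{-j}(\varpi,e)^{-jQ(\alpha^\vee)}\,\tau(h_\alpha(\varpi^j))f(1).
\]
The character of $e$ which appears here is trivial exactly when $n_\alpha\mid j$. This gives \eqref{shell}, and we sum over $j$.

(b) The group $1+\fp$ consists of $n$-th powers. So for $e\in1+\fp$ the element $h_\alpha(e)$ is central in $\wt T(F)$, and $h_\alpha(ue)=h_\alpha(u)h_\alpha(e)$ for all $u$. The character $\theta(e)=\omega(h_\alpha(e))$ is trivial on $1+\fp^a$ but not on $1+\fp^{a-1}$, because $\theta^{n_\alpha}=\omega_\alpha$ and $p\nmid n_\alpha$.

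Fix a vector $\xi\neq0$ in $\tau$. Let $f\in i_B\tau$ be supported on $\wt B(F)x_{-\alpha}(\cO)$, with value $\xi$ on $x_{-\alpha}(\cO)$. Put $f'=J_{\bar B|B}f$. Let $y\neq0$ and $x=(1+uy)^{-1}$. Write $x_\alpha(y)=x_{-\alpha}(y^{-1})w_\alpha(y)x_{-\alpha}(y^{-1})$, and apply \eqref{bruhat} to $u+y^{-1}=(xy)^{-1}$. We obtain, in the cover,
\[
 x_{-\alpha}(u)x_\alpha(y)=x_\alpha(xy)\,h_\alpha(-xy)h_\alpha(-y)^{-1}\,x_{-\alpha}((1-x)/y).
\]
We have $du=|y|^{-1}|x|^{-2}dx$. So, for the unramified twists of $\tau$ in the range of convergence,
\[
 f'(x_\alpha(y))=|y|^{-1}\int_{1+y\cO}\tau\bigl(h_\alpha(-xy)h_\alpha(-y)^{-1}\bigr)\xi\;\frac{dx}{|x|}.
\]
If $y\in\fp^a$, this equals $\xi$. If $y\notin\fp^a$, the domain is stable under $1+\fp^{a-1}$. Replacing $x$ by $xe$ then multiplies the integral by $\theta(e)$, so it vanishes.

By continuation, $f'(x_\alpha(y))$ is $\xi$ times the characteristic function of $\fp^a$ for all unramified twists. Therefore $(J_{B|\bar B}f')(1)=q^{-a}\xi=q^{-a}f(1)$.
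\end{proof}

\begin{corollary}\label{ps}
Every irreducible subquotient of a genuine principal series of $\wt M(F)$ is twist-stable.
\end{corollary}

\begin{proof}
Twisting by $\chi$ replaces $\omega_\alpha$ by $\omega_\alpha\cdot(\chi\circ\alpha^\sharp)$. If $\chi$ is $m$-ramified and $m$ is large, this character has conductor $a(\chi\circ\alpha^\sharp)\geq2$ for each $\alpha\in\Phi(N)$. Apply (i), (iii) and Lemma~\ref{rankone}(b).
\end{proof}

\subsection{} We next compare the two functional equations.

\begin{lemma}\label{product}
Let $\pi$ be a genuine cuspidal representation of $\wt M(\A)$, with parameter $\phi$. Let $S$ be a finite set of places outside which the cover, $\pi$, $\phi$ and $\Psi$ are unramified and $\phi$ gives the Satake classes of $\pi$. Let $\cX$ be a character of $C(\A)/C(k)$ which is unramified outside $S$. Then, as rational functions on the family $\cX|\cdot|^\nu$,
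\[
 \prod_{v\in S}\mu(\pi_v\otimes\cX_v,\Psi_v)=\prod_{v\in S}\mG(r\circ(\phi_vz_{\cX_v}),\Psi_v).
\]
\end{lemma}

\begin{proof}
Put $V=r\circ(\phi z_\cX)$. Outside $S$, the homomorphism $\phi z_\cX$ gives the Satake classes of $\pi\otimes\cX$. By (iii) and Lemma~\ref{rankone}(a), the local operator $J_{\bar P|P}$ at $v\notin S$ multiplies the normalized spherical vector by $L(0,V_v)/L(1,V_v)$.

On vectors which are spherical outside $S$, the global operator $J_{\bar P|P}$ is therefore $L^S(0,V)/L^S(1,V)$ times the tensor product of the local operators at $S$. This holds for $\nu$ in a cone, and then for all $\nu$ by \eqref{decomp} and the rationality in (vii). The same is true of $J_{P|\bar P}$, with $V^\vee$ in place of $V$. Now (v) gives
\[
 \prod_{v\in S}\mu(\pi_v\otimes\cX_v,\Psi_v)=\frac{L^S(0,V)}{L^S(1,V^\vee)}\cdot\frac{L^S(0,V^\vee)}{L^S(1,V)}.
\]
Apply (vii) to $(V,\Psi)$ and to $(V^\vee,\overline\Psi)$.
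\end{proof}

\begin{proposition}\label{isolate}
Let $\pi$ be a genuine cuspidal representation of $\wt M(\A)$, with parameter $\phi$, and let $v_0$ be a place. Suppose that $\pi_v$ is twist-stable for every $v\neq v_0$. Then \eqref{maineq} holds at $v_0$, and $\pi_{v_0}$ is twist-stable.
\end{proposition}

\begin{proof}
Choose $S$ as in Lemma~\ref{product}, containing $v_0$ and another place $v_1$. Choose $m\geq2$ large enough for the twist-stability of $\pi_v$, and for (vi) applied to $\phi_v$, at each $v\in S\setminus\{v_0\}$. Let $\chi_{v_0}$ be any character of $C(k_{v_0})$, and choose $m$-ramified characters $\chi_v$ at the other places of $S$.

Let $\mathbb{F}$ be the field of constants of $k$. Multiply $\chi_{v_1}$ by a tamely ramified character so that $\prod_{v\in S}\chi_v$ becomes trivial on $C(\mathbb{F})$. It remains $m$-ramified. Since $C(k)\cap\prod_vC(\cO_v)=C(\mathbb{F})$, the open subgroup $C(k)\prod_vC(\cO_v)$ has a character which is $\chi_v$ on $C(\cO_v)$ for $v\in S$, and is trivial on $C(k)$ and on the other factors. Extend it to a character $\cX$ of $C(\A)$. After multiplying by some $|\cdot|^\nu$, we have $\cX_{v_0}=\chi_{v_0}$.

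Apply Lemma~\ref{product}. At each $v\in S\setminus\{v_0\}$, the factors on both sides equal the constant $\mu_\infty(\cX_v,\Psi_v)$. Cancelling them gives \eqref{maineq} at $v_0$ for $\Psi_{v_0}$, hence for every $\psi$ by (i) and \eqref{mugal}. Twist-stability of $\pi_{v_0}$ follows from (vi).
\end{proof}

\subsection{} The following globalization is a version for covers of those in \cite{HL1} and \cite{GaLo}, and is likewise obtained from a Poincar\'e series. We have no need to bound the number of auxiliary places, which makes the proof short.

\begin{lemma}\label{glob}
Let $k=\mathbb{F}_q(\varpi)$, and let $v_0$ be the place $\varpi=0$, with completion $F$. Let $\wt M$ be a Brylinski--Deligne cover of a split group over $k$, and let $\sigma$ be an irreducible genuine supercuspidal representation of $\wt M(F)$. There is a genuine cuspidal representation $\pi$ of $\wt M(\A)$ such that $\pi_{v_0}\cong\sigma$, and every other $\pi_v$ is a subquotient of a principal series.
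\end{lemma}

\begin{proof}
Let $M(F)^1$ and $M(\A)^1$ be the common kernels of the characters $|\cdot|^\nu$, and put $\Gamma=M(F)/M(F)^1$. Choose a vector $\xi_0$ in $\sigma$ and a smooth linear form $\xi^\vee$ with $\langle\xi_0,\xi^\vee\rangle=1$. To a vector $\xi$ and a finitely supported function $c$ on $\Gamma$, attach
\[
 f_{v_0}(g)=\langle\sigma(g)\xi,\xi^\vee\rangle\,c(g).
\]
This defines an equivariant map from $\sigma\otimes\C[\Gamma]$ to the genuine, compactly supported, cuspidal functions on $\wt M(F)$. Let $f^0_{v_0}$ be the function attached to $\xi_0$ and to the characteristic function of $1\in\Gamma$.

Embed $M$ in some ${\rm GL}_d$ over $\mathbb{F}_q$, so that two opposite maximal unipotent subgroups $U^+$ and $U^-$ of $M$ are upper and lower triangular. Choose $b\geq0$ such that all matrix entries have valuation at least $-b$ on the support of $f^0_{v_0}$. Choose disjoint finite sets $S^+$ and $S^-$ of places different from $v_0$, each with more than $b$ elements, such that the cover is unramified outside $S^+\cup S^-\cup\{v_0\}$. For $v\in S^\pm$, let $K_v\subset M(\cO_v)$ be the pro-$p$ Iwahori subgroup of elements with reduction in $U^\pm$. At the other places $v\neq v_0$, let $K_v=M(\cO_v)$. Lift $K_v$ to the cover, and let $f_v$ be the genuine function supported on $\boldsymbol\mu_nK_v$ which equals $1$ on $K_v$.

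Lifts of $n$-th powers of central elements of $M(F)$ are central in $\wt M(\A)$. So we can choose a subgroup $\Xi\subset\wt M(F)$, central in $\wt M(\A)$, which maps isomorphically onto a subgroup of finite index in $\Gamma$. For $f=\bigotimes f_v$, set
\[
 \mathcal{P}f(g)=\sum_{z\in\Xi}\ \sum_{\gamma\in M(k)}f(z\gamma g).
\]
This is a genuine form on $M(k)\backslash\wt M(\A)/\Xi$, and it is cuspidal because $f_{v_0}$ is.

Take $f_{v_0}=f^0_{v_0}$, and suppose that $f(z\gamma)\neq0$. The support of $f$ lies over $M(\A)^1$, so $z=1$. The entries of $\gamma-1$ are rational functions whose only pole is at $v_0$, of order at most $b$. Each entry vanishes on $S^+$ or on $S^-$, and is therefore zero. Thus $\gamma=1$, and $\mathcal{P}f(1)=1$.

The space of genuine cusp forms modulo $\Xi$ is a direct sum of irreducible representations. Choose a summand $\pi$ in which this $\mathcal{P}f$ has a non-zero component. Letting $f_{v_0}$ vary, we see that $\pi_{v_0}$ is a quotient of $\sigma\otimes\C[\Gamma]$, hence is of the form $\sigma\otimes|\cdot|^\nu$. Replace $\pi$ by $\pi\otimes|\cdot|^{-\nu}$.

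For $v\neq v_0$, the representation $\pi_v$ has a non-zero vector fixed by a pro-$p$ Iwahori subgroup. The double coset operators of that subgroup are invertible, by the braid and quadratic relations (see \cite{GGK}). So its fixed vectors inject into the Jacquet module for a Borel subgroup, and $\pi_v$ embeds in a principal series.
\end{proof}

\subsection{}\label{end} Let $\wt G$ be a cover over $F$, and let $\sigma$ be an irreducible genuine representation of $\wt M(F)$. We claim that $\sigma$ is twist-stable.

Suppose first that $\sigma$ is supercuspidal. By (ii), we may assume that $G$ has simply connected derived group. The coroot lattice is then a direct summand of $Y$. By the classification in \cite[Theorem 6.2]{BD}, over any field the extensions of $G$ by ${\bf K}_2$ correspond, up to isomorphism, to the Weyl-invariant forms $Q$. Hence our cover comes from one over $k=\mathbb{F}_q(\varpi)$. Let $\pi$ be given by Lemma~\ref{glob}. Its components away from $v_0$ are twist-stable by Corollary~\ref{ps}, and so $\sigma$ is twist-stable by Proposition~\ref{isolate}.

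In general, let $(L,\rho)$ be the supercuspidal support of $\sigma$. A character which is $m$-ramified for the pair $(G,M)$ restricts to one which is $m$-ramified for each pair $(L_\beta,L)$. The claim follows from (iii).

Finally, let $k$, $\pi$ and $\phi$ be arbitrary, as in Theorem~\ref{main}. We now know that all the components of $\pi$ are twist-stable. Proposition~\ref{isolate} applies at every place, and gives \eqref{maineq}. \qed

\section{Consequences}\label{cons}

We first state the local form of Theorem~\ref{main}. We then read off reducibility points from the Galois side, and finally separate the constituents of $r$.

\subsection{The local formula and stability}

\begin{theorem}\label{local}
Let $\wt G$ be a Brylinski--Deligne cover of a split group over $F$, and let $\sigma$ be an irreducible genuine representation of $\wt M(F)$. There is a homomorphism $\phi:\cW_F\to\cM(\C)$, trivial on an open subgroup of inertia, such that
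\[
 \mu(\sigma\otimes\chi,\psi)=\gamma(0,r\circ(\phi z_\chi),\psi)\,\gamma(0,r^\vee\circ(\phi z_\chi),\overline\psi)
\]
for all $\chi$ and $\psi$. If $\chi$ is $m$-ramified and $m$ is large, both sides equal $\mu_\infty(\chi,\psi)$.
\end{theorem}

\begin{proof}
As in \S~\ref{end}, we may assume that the cover is defined over $\mathbb{F}_q(\varpi)$. Globalize the supercuspidal support $(L,\rho)$ of $\sigma$ by Lemma~\ref{glob}. Choose a parameter for the pair $(G,L)$, and let $\phi$ be its component at $v_0$. It takes values in a Levi subgroup of $\cM$. The global parameter induces one for each pair $(L_\beta,L)$. Multiply the corresponding identities \eqref{maineq} and use (iii). The last assertion is (vi).
\end{proof}

\subsection{Reducibility points}\label{reducibility} Let $P$ be maximal, obtained by omitting the simple root $\alpha_0$. Let $\tilde\delta$ be the multiple of $\delta$ with $\langle\tilde\delta,\alpha_0^\sharp\rangle=1$, and put $\sigma_s=\sigma\otimes|\cdot|^{s\tilde\delta}$. Thus $s$ is $n_{\alpha_0}$ times the variable used for linear groups. Write $r=r_1\oplus\cdots\oplus r_h$, where $r_j$ has the weights $\alpha^\sharp$ with $\langle\tilde\delta,\alpha^\sharp\rangle=j$. We have $h\leq6$, and $h\leq2$ in the classical types. Let $D$ be the least common multiple of $1,\dots,h$.

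Let $\sigma$ be unitary and supercuspidal. Define $t>0$ by
\[
 \Lambda=\{s:\sigma_s\cong\sigma\}=\frac{2\pi i}{t\log q}\,\Z .
\]
With $w$ as in (iv) we have $w(\sigma_s)=(w\sigma)_{-s}$. So the set of singular points is either empty or a coset of $\frac12\Lambda$ in $i\R$. In the second case, we twist $\sigma$ so that this set is $\frac12\Lambda$.

\begin{theorem}\label{red}
If there is no singular point, then $\mu(\sigma_s,\psi)$ is a constant integral power of $q$. Otherwise there are non-negative $s_0,s_1\in\frac1D\Z$ and $b\in\Z$ such that, with $z=q^{-ts}$, $A=q^{ts_0}$ and $B=q^{ts_1}$,
\begin{equation}\label{silb}
 \mu(\sigma_s,\psi)=q^b\,\frac{(1-z)(1-z^{-1})}{(1-A^{-1}z)(1-A^{-1}z^{-1})}\cdot\frac{(1+z)(1+z^{-1})}{(1+B^{-1}z)(1+B^{-1}z^{-1})}.
\end{equation}
Moreover $AB$ and $A/B$ are integral powers of $q$. In all cases, if $i_P\sigma_s$ is reducible, then ${\rm Re}(s)\in\frac1D\Z$.
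\end{theorem}

\begin{proof}
Take $\phi$ from Theorem~\ref{local}, and let $\Sigma_j$ be the multiset of Frobenius eigenvalues on the inertia invariants of $r_j\circ\phi$. By \eqref{mugal}, $\mu(\sigma_s,\psi)$ is an integral power of $q$ times
\begin{equation}\label{euler}
 \prod_{j=1}^h\ \prod_{x\in\Sigma_j}\frac{(1-xq^{-js})(1-x^{-1}q^{js})}{(1-xq^{-1-js})(1-x^{-1}q^{-1+js})}.
\end{equation}
Consider the pairs $(j,e)$ with $e\in\C$ and $q^{je}\in\Sigma_j$, counted with multiplicity. The divisor of $\mu$ on the $s$-plane is the sum over these pairs of
\[
 \Delta(j,e)=2[e]-[e+1/j]-[e-1/j].
\]

Only finitely many pairs lie on a given horizontal line. Identify the line with $\R$ by the real part. Then $\Delta(j,e)$ has degree $0$, first moment $0$ and second moment $-2/j^2$. The second moments cannot cancel, so the divisor of $\mu$ is non-zero on every line which carries a pair.

Such a line contains a zero of $\mu$. By (iv), it contains exactly one, which is a singular point and has order at most $2$. As the degree and the first moment vanish, the divisor on the line is $2[0]-[c]-[-c]$ for some $c>0$. In particular, if there is no singular point, there are no pairs, and $\mu$ is a constant integral power of $q$.

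Suppose now that the singular set is $\frac12\Lambda$. The function $\mu$ is $\Lambda$-periodic. So there are $s_0,s_1\geq0$ such that its divisor is $2[0]-[s_0]-[-s_0]$ on the lines through $\Lambda$, and $2[0]-[s_1]-[-s_1]$ on the lines through $\frac12\Lambda\setminus\Lambda$. Each $\Delta(j,e)$ has image zero in the free abelian group on $\R/\frac1D\Z$. Hence $s_0,s_1\in\frac1D\Z$.

The pairs with a given $j$ are permuted by translation by $2\pi i/(j\log q)$. They lie on lines through $\frac12\Lambda$. Therefore $2t/j$ is an integer for each $j$ which occurs. Each $\Delta(j,e)$ then vanishes modulo $\frac1{2t}\Z$, so $2ts_0$ and $2ts_1$ are integers.

If $2t/j$ is even, $\Delta(j,e)$ vanishes modulo $\frac1t\Z$. Let $u$ be an odd common multiple of the odd integers among the $2t/j$. Translation by $u\pi i/(t\log q)$ permutes the pairs with $2t/j$ odd, and carries the real axis to a line through $\frac12\Lambda\setminus\Lambda$. It follows that $[s_0]+[-s_0]$ and $[s_1]+[-s_1]$ agree modulo $\frac1t\Z$. Thus $ts_0\equiv\pm ts_1$ modulo $\Z$. Since $2ts_1\in\Z$, both $t(s_0+s_1)$ and $t(s_0-s_1)$ are integers.

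The two sides of \eqref{silb} are rational functions of $z$ with the same divisor on $\C^\times$, and both are finite and non-zero at $0$ and $\infty$. So they are proportional. As $z\to0$, each factor of \eqref{euler} tends to $q$, while the product of the two fractions in \eqref{silb} tends to $AB$. Hence the constant is an integral power of $q$. The assertion on reducibility follows from (iv).
\end{proof}

The numbers $A$ and $B$ themselves need not be integral powers of $q$. For the unramified principal series of the double cover of ${\rm SL}_2$, one has $t=1/2$ and $s_0=s_1=1$, so that $A=B=q^{1/2}$.

\subsection{Conductors and $L$-factors} Keep $P$ maximal. Formula \eqref{maineq} involves all the $r_j$ together. They can be separated with auxiliary groups, as in Shahidi's induction \cite{Sh}.

\begin{corollary}\label{locality}
In Theorem~\ref{main}, the conductor and the $L$-factor of each $r_j\circ\phi_v$ depend only on $\pi_v$ and on the extension of $G$ by ${\bf K}_2$ over $k_v$. So does $\gamma(s,r_j\circ\phi_v,\psi)$, up to a non-zero constant.
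\end{corollary}

\begin{proof}
For $1\leq d\leq h$, let $\Phi_d$ be the set of roots $\alpha$ such that $d$ divides $\langle\tilde\delta,\alpha^\sharp\rangle$. It is stable under its own reflections. So there is a split group $G_d$ with maximal torus $T$, roots $\Phi_d$ and the corresponding coroots, and $M$ is a maximal Levi subgroup of $G_d$.

By \cite[Theorem 6.2]{BD}, an extension of a split group by ${\bf K}_2$ is given by an extension of $T$ with Weyl-invariant form, together with the lifts $h_\alpha$ of the simple coroots. Take the given extension of $T$, and the given $h_\alpha$ for the simple roots of $\Phi_d$. This defines an extension of $G_d$ which restricts to the given one on $M$, and the construction commutes with localization. The parameter $\phi$ induces a parameter for $(G_d,M)$. Theorem~\ref{main} gives
\[
 \mu^{G_d}((\pi_v)_s,\psi)=\prod_{d\mid j}\mG((r_j\circ\phi_v)\otimes|\cdot|^{js},\psi).
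\]
By descending induction on $d$, each factor on the right depends only on the local data. Its divisor is the second difference of the multiset $\Sigma_j$ with respect to multiplication by $q$, and so determines $\Sigma_j$. This gives the $L$-factors of $r_j\circ\phi_v$ and of its dual. The conductor is then given by \eqref{mugal}.
\end{proof}

\subsection{Remark} The right side of \eqref{maineq} depends only on the Satake classes at almost all places. Consider two covers over $k$, possibly of different degrees, with an identification of their adjoint dual groups and dual parabolic subgroups. Cuspidal representations with the same Satake classes almost everywhere then have the same $\mu$-functions at every place. Taking one of the degrees to be $1$, we see that any weak Shimura lift to a linear group preserves Plancherel measures.

\section{Global parameters}\label{param}

In this section we deduce the following statement from \cite{Zh}. Of the earlier results, we use only Lemma~\ref{rankone}(a).

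\begin{proposition}\label{exist}
Every genuine cuspidal representation $\pi$ of $\wt M(\A)$ has a parameter.
\end{proposition}

\subsection{}\label{zhao} Let $H$ be the dual group of $\wt M$, with maximal torus $T_H={\rm Hom}(Y^\sharp,\C^\times)$. There is a surjection $g\mapsto\bar g$ from $H$ to $\cM$, with central kernel. The L-group ${}^{\rm L}H$ of \cite{Zh} is an extension of the Galois group of $k$ by $H$, unramified almost everywhere. It is pushed out from a central extension by the center of $H$. So it maps to the adjoint group $H_{\rm ad}$, and it contains the L-group ${}^{\rm L}T_H$ of $\wt T$, which centralizes $T_H$.

We use the following results. Statements (a) and (b) are the geometric Satake equivalences for $T$ and for $M$, related by the constant term functor \cite[Theorem B]{Zh}, after taking traces of Frobenius. Statement (c) is the spectral decomposition, with its compatibility with Hecke operators \cite[Theorem A]{Zh}. A change in the conventions on Frobenius elements or duals would only compose our parameters with a Chevalley involution.

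\begin{enumerate}
\item[(a)] For almost all $v$, there is a $T_H$-equivariant bijection $\omega\mapsto\mathsf{s}(\omega)$ from the unramified genuine characters of $Z(\wt T(k_v))$ to the fiber of ${}^{\rm L}T_H$ over $\Fr_v$.

\item[(b)] A representation $V$ of ${}^{\rm L}H$ gives a twisted constructible complex on the affine Grassmannian of $M$ over an open part of the curve. Its trace function $h_{V,v}$ at $v$ is a spherical Hecke operator, which acts on the spherical line of the principal series of $\omega$ by ${\rm tr}\,V(\mathsf{s}(\omega))$. If $V|_H$ is irreducible of highest weight $\lambda$, the fiber at $v$ is the intermediate extension of a twisted local system of rank one on the Schubert cell of $\lambda$.

\item[(c)] Suppose that $\pi$ is trivial on a cocompact lattice in the center. Let $\omega_v$ be a character in whose principal series $\pi_v$ occurs. There is a continuous $\ell$-adic section $\Theta$ of ${}^{\rm L}H$ such that, for almost all $v$, it is unramified and the semisimple part of $\Theta(\Fr_v)$ is $H$-conjugate to $\mathsf{s}(\omega_v)$.
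\end{enumerate}

The hypothesis in (c) is met after twisting $\pi$ by some $|\cdot|^\nu$. Such a twist does not affect Proposition~\ref{exist}, so we assume it from now on.

\subsection{} Choose an irreducible genuine automorphic representation of $\wt T(\A)$ which is trivial on a cocompact central lattice. It is unitary. Let $\omega^0=\bigotimes\omega^0_v$ be its central character. Statement (c) for $T$ gives a section $\Theta_0$ of ${}^{\rm L}T_H$ with $\Theta_0(\Fr_v)=\mathsf{s}(\omega^0_v)$ for almost all $v$.

For $u\in k^\times$ and $\alpha\in\Phi$, the element $h_\alpha(u)$ is a product of rational unipotent elements, so it lies in the lift of $T(k)$. Therefore each $\omega^0_\alpha$ is an id\`ele class character. By \S~\ref{torus}, these characters define a homomorphism $\phi_0:\cW_k\to\cT$.

\begin{lemma}\label{sign}
Let $\alpha$ be a simple root of $M$. The character $\theta_\alpha$ by which ${\rm Ad}\,\Theta_0$ acts on the root line of $\alpha^\sharp$ in ${\rm Lie}\,H$ is $\omega^0_\alpha$.
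\end{lemma}

\begin{proof}
Let $\lambda$ be twice the sum of the positive roots of $H$, so that $\langle\alpha,\lambda\rangle=4n_\alpha$. Let $V$ be the irreducible representation of $H_{\rm ad}$ of highest weight $\lambda$, viewed as a representation of ${}^{\rm L}H$. Fix a place $v$ at which (a) and (b) hold, write $q=q_v$, and let $K$ be the lift of $M(\cO_v)$.

The eigenvalue of $h_{V,v}$ is a function of $\omega$. For $y\in Y^\sharp$, let $E_y(\omega)$ be its component which transforms under $T_H$ by the character $y$. The weights $\lambda$ and $\lambda-\alpha^\sharp$ have multiplicity one in $V$, and the root vector of $-\alpha^\sharp$ maps one weight line onto the other. By (b),
\begin{equation}\label{ratio1}
 E_{\lambda-\alpha^\sharp}(\omega_v^0)/E_\lambda(\omega_v^0)=\theta_\alpha(\Fr_v)^{-1}.
\end{equation}

We estimate the same ratio on the group. Write $h_{V,v}=\sum_{y\leq\lambda}c_yf_y$. Here $y\in Y^\sharp$ is dominant, and $f_y$ is supported over $K\varpi^yK$, where it has absolute value $q^{-\langle\rho_M,y\rangle}$; as usual $\rho_M$ is half the sum of the positive roots of $M$. The intermediate extension in (b) is pure. On a cell $y<\lambda$, its stalks lie in degrees strictly less than minus the dimension of the cell. By constructibility, their dimensions are bounded independently of $v$. Hence $c_\lambda\neq0$, and
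\begin{equation}\label{pure}
 c_y/c_\lambda=O(q^{-1/2})\quad\text{for }y<\lambda,
\end{equation}
uniformly in $v$.

Let $f$ be a spherical vector in the principal series of $\omega^0_v$, induced from the negative Borel subgroup $T\bar U$ of $M$. The value at $1$ of its image under $f_y$ is the sum of $f_y(g)f(g)$ over the cosets $gK\subset K\varpi^yK$. The cosets contained in $\bar U\varpi^{y'}K$ give the component of degree $y'$.

For $y'=y$ there is a single coset, and it contributes to the eigenvalue a number $\epsilon_y$ of absolute value $1$. For $y'=y-j\alpha^\vee$ with $0<j<\langle\alpha,y\rangle$, the cosets come from the Levi subgroup with roots $\pm\alpha$ (see \cite{MV}). They are the $\varpi^yx_\alpha(u)K$ with $u\in k_v/\cO_v$ and $|u|=q^j$. Since $\varpi^yx_\alpha(u)\varpi^{-y}\in x_\alpha(\cO_v)$, the function $f_y$ takes the same value on all these representatives. Apply \eqref{shell} to the root $-\alpha$. The contribution is $0$ if $0<j<n_\alpha$, and it is $\epsilon_y(1-q^{-1})\omega^0_\alpha(\varpi_v)^{-1}$ if $j=n_\alpha$.

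Only the $y$ with $\lambda-\alpha^\sharp\leq y\leq\lambda$ contribute in degree $\lambda-\alpha^\sharp$. By the above, just the two extreme values give non-zero terms. With \eqref{pure} we find
\begin{equation}\label{ratio2}
 E_{\lambda-\alpha^\sharp}(\omega_v^0)/E_\lambda(\omega_v^0)=\omega^0_\alpha(\varpi_v)^{-1}+O(q^{-1/2}).
\end{equation}

By \eqref{ratio1} and \eqref{ratio2}, the values at $\Fr_v$ of the character $\theta_\alpha^{-1}\omega^0_\alpha$ tend to $1$ as $\deg v\to\infty$. By class field theory, this character has finite image on the elements of degree $0$ in $\cW_k$. By Chebotarev's theorem, in each large degree all its values are taken at Frobenius elements. So that finite image is trivial, and the character is $c^{\deg}$ for some $c$ whose powers tend to $1$. Hence $c=1$.
\end{proof}

\subsection{} We can now prove Proposition~\ref{exist}. For $w\in\cW_k$, write $\Theta(w)=g(w)\Theta_0(w)$ with $g(w)\in H$, and set
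\[
 \phi(w)=\overline{g(w)}\,\phi_0(w)\in\cM.
\]
Conjugation by $\Theta_0(w)$ and by $\phi_0(w)$ induce automorphisms of $\cM$ which are trivial on $\cT$. By Lemma~\ref{sign} they agree on the simple root lines, so they are equal. Therefore $\phi$ is a homomorphism. It is continuous, defined over a finite extension of $\mathbb{Q}_\ell$, and unramified almost everywhere.

At almost every place, write $\omega_v=x\cdot\omega_v^0$ with $x\in T_H$. Then $\mathsf{s}(\omega_v)=x\,\Theta_0(\Fr_v)$ by (a). By (c), the semisimple part of $\phi(\Fr_v)$ is conjugate in $\cM$ to $\bar x\,\phi_0(\Fr_v)$. For every $\alpha\in\Phi$, the value of $\alpha^\sharp$ on this element is
\[
 \alpha^\sharp(x)\,\omega^0_\alpha(\varpi_v)=(\omega_v)_\alpha(\varpi_v).
\]
So it lies in the Satake class of $\pi_v$, and $\phi$ is a parameter of $\pi$. \qed

\end{document}
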